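\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\begin{document}
\title{Overinterpolation forces rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 30E05. Secondary: 30E10, 41A20}
\begin{abstract}
We give short proofs of the theorems of Coman and Poletsky on
overinterpolation by polynomials and by rational functions with one
pole. The proof of the second theorem works for any number of poles,
and it shows that an overinterpolated function is always rational.
\end{abstract}
\maketitle

\section{Introduction}

Write ${\mathcal P}_n$ for the complex polynomials of degree at most
$n$, and ${\mathcal R}_{nm}$ for the quotients $P/Q$ with
$P\in{\mathcal P}_n$ and $0\ne Q\in{\mathcal P}_m$. Put
$\Delta_r=\{|z|<r\}$ and $\Delta=\Delta_1$, and let $O(E)$ be the set
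of functions holomorphic in a neighborhood of $E$.

Given $f\in O(\Delta)$ and a compact set $K\subset\Delta$, let
$N_K(n,m)$ be the supremum, over $R\in{\mathcal R}_{nm}$, of the number
of zeros of $f-R$ in $K$, and let $N_K(n)=N_K(n,0)$. Zeros are counted
with multiplicity, and the zero function has infinitely many. Coman and
Poletsky \cite{CP2} speak of {\it overinterpolation} when
$N_K(n,m)/n\to\infty$ as $n\to\infty$. Their two main theorems treat
$m=0$ and $m=1$.

The first is \cite[Theorem 1.1]{CP2}. In Section \ref{S:pol} we deduce
it in a few lines from the Schwarz lemma and Cauchy's inequalities.

\begin{Theorem}\label{T:pol}
Suppose that $f\in O(\Delta)$, $0<r<1$ and $K=\overline\Delta_r$. If
$N_K(n)/n\to\infty$, then $f$ is a polynomial.
\end{Theorem}

The second, \cite[Theorem 1.2]{CP2}, says that if $N_K(n,1)/n\to\infty$,
then $f$ is entire or $f=P/Q$, where $P,Q$ are polynomials, $\deg Q=1$
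and $Q\nmid P$. It turns out to be easier to prove the following
stronger statement, which we do in Section \ref{S:rat}.

\begin{Theorem}\label{T:rat}
For each $0<r<1$ there is an integer $A=A(r)$ with the following
property. Let $f\in O(\Delta)$ and $n_0\ge1$. Suppose that for every
$n\ge n_0$ we are given $P_n,Q_n\in{\mathcal P}_n$, $Q_n\ne0$, such that
$Q_nf-P_n$ has at least $An$ zeros in $\overline\Delta_r$. Then
$Q_nf\equiv P_n$ for every $n\ge n_0$.
\end{Theorem}

\begin{Corollary}\label{C:rat}
Suppose that $f\in O(\Delta)$, $0<r<1$, $K=\overline\Delta_r$ and
$m\ge0$. If $N_K(n,m)/n\to\infty$, then $f$ is a polynomial or $f=P/Q$,
where $P,Q$ are coprime polynomials and $1\le\deg Q\le m$.
\end{Corollary}

For $m=1$ this is \cite[Theorem 1.2]{CP2}, with ``entire'' improved to
``polynomial''. For $m=0$ it gives Theorem \ref{T:pol} again.

In \cite{CP2} the polynomial case is handled by first continuing $f$ to
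an entire function and then proving a doubling inequality for it. The
case of one pole takes three more lemmas on Taylor coefficients and an
induction showing that the poles of the interpolants converge. Our proof
of Theorem \ref{T:rat} does not follow the poles and does not continue
$f$. Let $x_n$ be the $n$-th root of the maximum of $|Q_nf-P_n|$ on
$\overline\Delta_r$, suitably normalized. The zeros make all the $x_n$
small, while a comparison of two interpolants gives
$x_n\le\mathrm{const}\cdot x_{3n}^{3/2}$. These two facts force $x_n=0$.

The three lemmas below are classical, and each is proved here from the
maximum principle. Versions of the first two are used in \cite{CP2} to
show that the error of interpolation is small, and we use them for the
same purpose. The third is a form of the Ehrenpreis--Malgrange division
lemma, with the usual proof by reflection of zeros (see
\cite[Chapter 8]{R}). Cross-multiplying two approximants is a standard
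device in Pad\'e theory and in Diophantine approximation, and
\cite[Proposition 3.5]{CP2} uses it for $K=\{0\}$. The new point is to
regard the cross product as a Lagrange interpolating polynomial, which
leads to the inequality between $x_n$ and $x_{3n}$.

Our proof of Theorem \ref{T:pol} uses the known principle that a
function whose first Taylor coefficients dominate the others has few
zeros. Friedland and Yomdin \cite{FY} apply this principle to the
equation $f=P$. We only add the choice of degrees at which the
domination is automatic. We also recall that for entire $f$ of finite
positive order, Coman and Poletsky \cite{CP3} bound the number of zeros
in a disk of $P(z,f(z))$, $\deg P\le n$, by $O(n^2)$ along a sequence of
degrees. Theorem \ref{T:rat} gives a linear bound along a sequence of
degrees for the functions $Qf-P$, for every $f\in O(\Delta)$ that is not
rational.

\section{Polynomial overinterpolation}\label{S:pol}

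Let $M(s,g)$ be the maximum of $|g|$ on the circle $|z|=s$. In proving
both theorems we may assume that
\begin{equation}\label{e:norm}
f\in O(\overline\Delta),\qquad M(1,f)\le1.
\end{equation}
To arrange this, replace $f(z)$ by $cf(\sqrt r\,z)$ with a small $c>0$,
change the interpolants accordingly, and replace $r$ by $\sqrt r$. The
conclusions pass back to the original function by the identity theorem.

We use the Schwarz lemma in the following form (cf.\ the proof of
\cite[Theorem 2.2]{CP1}).

\begin{Lemma}\label{L:zeros}
Let $0<r<1$ and $a=2r/(1+r^2)<1$. If $g\in O(\overline\Delta)$ has at
least $N$ zeros in $\overline\Delta_r$, then $M(r,g)\le a^NM(1,g)$.
\end{Lemma}

\begin{proof}
Let $B$ be the Blaschke product formed with $N$ of these zeros. The
maximum principle for $g/B$ gives $|g|\le M(1,g)|B|$ on $\Delta$. Each
factor of $B$ has modulus at most $a$ on $\overline\Delta_r$, since for
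$|z|,|\zeta|\le r$
$$1-\left|\frac{z-\zeta}{1-\bar\zeta z}\right|^2
=\frac{(1-|z|^2)(1-|\zeta|^2)}{|1-\bar\zeta z|^2}
\ge\frac{(1-r^2)^2}{(1+r^2)^2}=1-a^2.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pol}]
Suppose that $f=\sum f_kz^k$ is not a polynomial. By (\ref{e:norm})
there is $\rho>1$ with $|f_k|\rho^k\to0$. Hence there are infinitely
many $n\ge1$ such that
$$|f_n|\rho^n=\max_{k\ge n}|f_k|\rho^k.$$
For such an $n$, let $P\in{\mathcal P}_{n-1}$ and
$g=f-P=\sum c_kz^k$. Cauchy's inequalities give
$|c_k|\le r^{-n}M(r,g)$ for $k\le n$, and the choice of $n$ gives
$|c_k|\le\rho^{n-k}|c_n|$ for $k>n$. If $g$ has $N$ zeros in $K$, then
by Lemma \ref{L:zeros}
$$0<a^{-N}M(r,g)\le M(1,g)\le\sum_{k\ge0}|c_k|
\le\Bigl(n+1+\frac1{\rho-1}\Bigr)r^{-n}M(r,g).$$
Thus $N_K(n-1)=O(n)$ along these $n$, contrary to the hypothesis.
\end{proof}

\section{Rational overinterpolation}\label{S:rat}

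Two more estimates are needed. The first bounds the error of Lagrange
interpolation (cf.\ \cite[Lemma 2.1]{CP2}), and the second allows us to
divide by a polynomial.

\begin{Lemma}\label{L:int}
Let $0<r<s\le1$, let $h\in O(\overline\Delta_s)$, and let $P$ be a
polynomial of degree less than $d$. If $h-P$ has at least $d$ zeros in
$\overline\Delta_r$, then
$$M(s,h-P)\le\Bigl(\frac4{s-r}\Bigr)^dM(s,h).$$
\end{Lemma}

\begin{proof}
We use induction on $d$. For $d=0$ we have $P=0$ and there is nothing to
prove. For $d\ge1$ take a zero $\zeta\in\overline\Delta_r$ of $h-P$ and
put
$$h_1(z)=\frac{h(z)-h(\zeta)}{z-\zeta},\qquad
P_1(z)=\frac{P(z)-P(\zeta)}{z-\zeta}.$$
Then $h-P=(z-\zeta)(h_1-P_1)$, so the case $d-1$ applies to $h_1$ and
$P_1$. It remains to note that $M(s,h-P)\le2M(s,h_1-P_1)$ and
$M(s,h_1)\le2M(s,h)/(s-r)$.
\end{proof}

\begin{Lemma}\label{L:div}
Let $0<r<t<1$, let $g\in O(\overline\Delta_t)$, and let
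$Q\in{\mathcal P}_d$ satisfy $M(1,Q)=1$. Then
$$M(r,g)\le\Bigl(\frac2{t-r}\Bigr)^dM(t,Qg).$$
\end{Lemma}

\begin{proof}
Replace each factor $z-\zeta$ of $Q$ with $|\zeta|<t$ by
$t-\bar\zeta z/t$. This produces a polynomial
$Q^*(z)=c\prod_{j=1}^d(1-w_jz)$, where $0\le|w_j|\le1/t$, such that
$|Q^*|=|Q|$ on $|z|=t$. The maximum principle for $z^dQ(1/z)$ gives
$t^d\le M(t,Q)=M(t,Q^*)\le2^d|c|$. So on $|z|=r$ we have
$|Q^*|\ge(t/2)^d(1-r/t)^d$, and therefore
$$\Bigl(\frac{t-r}2\Bigr)^dM(r,g)\le M(r,Q^*g)\le M(t,Q^*g)=M(t,Qg).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rat}]
Assume (\ref{e:norm}). Let $t=\sqrt r$ and $C=4/(t-r)$, let $a$ be as in
Lemma \ref{L:zeros}, and fix an integer $A\ge5$ with $C^{12}a^{A/2}<1$.
For $n\ge n_0$ scale the pair $P_n,Q_n$ so that $M(1,Q_n)=1$, and set
$$g_n=Q_nf-P_n,\qquad x_n=M(r,g_n)^{1/n}.$$
Lemma \ref{L:int} with $s=1$, $h=Q_nf$ and $d=2n$, followed by Lemma
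\ref{L:zeros}, gives
\begin{equation}\label{e:small}
M(1,g_n)\le C^{2n},\qquad x_n\le C^2a^A.
\end{equation}

Now consider the identity
$$Q_{3n}g_n=Q_ng_{3n}-(Q_{3n}P_n-Q_nP_{3n}).$$
The left side has at least $5n$ zeros in $\overline\Delta_r$, and the
polynomial in parentheses has degree at most $4n$. So Lemma \ref{L:int}
applies with $s=t$, $h=Q_ng_{3n}$ and $d=5n$. Together with Lemma
\ref{L:div} and $M(t,Q_n)\le1$, it yields
$$M(r,g_n)\le C^{3n}M(t,Q_{3n}g_n)\le C^{8n}M(t,g_{3n}).$$
Since $t=\sqrt r$, Hadamard's three circles theorem and (\ref{e:small})
give
$$M(t,g_{3n})\le M(1,g_{3n})^{1/2}M(r,g_{3n})^{1/2}
\le C^{3n}x_{3n}^{3n/2}.$$
Combining the last two displays and taking $n$-th roots, we get
\begin{equation}\label{e:gap}
x_n\le C^{11}x_{3n}^{3/2}.
\end{equation}

Let $x=\sup_{n\ge n_0}x_n$. By (\ref{e:small}) we have $x\le C^2a^A$,
and then by (\ref{e:gap})
$$x\le C^{11}x^{3/2}\le C^{12}a^{A/2}\,x.$$
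The choice of $A$ forces $x=0$. Hence $g_n\equiv0$ for all $n\ge n_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:rat}]
For every large $n\ge m$ choose $P_n/Q_n\in{\mathcal R}_{nm}$, in lowest
terms, such that $f-P_n/Q_n$ has at least $An$ zeros in $K$. These are
also zeros of $Q_nf-P_n$, with the same multiplicities. Theorem
\ref{T:rat} gives $f=P_n/Q_n$, and $\deg Q_n\le m$.
\end{proof}

We end with two remarks. First, \cite[Theorem 4.3]{CP2} uses results of
Gonchar and Chirka to continue $f$ meromorphically when it is
overinterpolated by rational functions with a bounded number of distinct
poles. Theorem \ref{T:rat} shows that such an $f$ is in fact rational.
Second, it is not enough in Theorem \ref{T:rat} to have many zeros for
infinitely many $n$. The function $\sum_{k\ge1}z^{k!}$ is not rational,
yet its partial sums show that $N_K(k!)\ge(k+1)!$ for
$K=\overline\Delta_r$.

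\end{document}
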